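\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Cr{\mathrm{Cr}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Voter model percolation in three dimensions\\ and the disconnectedness of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether the stationary distributions of the nearest-neighbour voter model on $\Z^3$ have a non-trivial percolation phase transition. It is also not known whether the support of three-dimensional super-Brownian motion at a fixed time is totally disconnected. We prove that a positive answer to the second question gives a positive answer to the first, for every interaction range. In fact, total disconnectedness is equivalent to a subcritical crossing estimate for the voter model that is uniform in the connection range. We also prove a dichotomy: either annulus crossing probabilities decay stretched exponentially at some positive density, or a single coalescence class crosses annuli of all large sizes with uniformly positive probability. We do not decide which alternative holds.
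\end{abstract}

\section{Introduction}

\subsection{Model and results}

Fix an integer $R\ge1$. In the voter model with range $R$ on $\Z^d$, each site has state $0$ or $1$, and at rate one it adopts the state of a uniformly chosen other site within $\ell^1$-distance $R$. For $d\ge3$ the extremal stationary distributions $\mu_\alpha$, $\alpha\in[0,1]$, have the following description \cite{lig}. Start coalescing random walks from all sites, and put two sites in the same \emph{class} if their walks meet. Then give each class the state $1$ with probability $\alpha$, independently. We identify a configuration $\xi$ with its set of $1$'s.

Let $\alpha_c$ be the supremum of the densities $\alpha$ for which $\xi$ has $\mu_\alpha$-almost surely no infinite nearest-neighbour component. R\'ath and Valesin \cite{RV} proved that $0<\alpha_c<1$ if $d\ge5$, and also if $d\in\{3,4\}$ and $R$ is large. This paper is about $d=3$ and arbitrary $R$, the main case of interest being $R=1$.

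Let $B(L)$ and $S(L)$ be the $\ell^\infty$-ball and $\ell^\infty$-sphere of radius $L$ in $\Z^3$. By a \emph{path} we mean a $*$-connected path, that is, one with steps of $\ell^\infty$-length one. For integers $K\ge0$ and $L\ge1$, define the increasing event
\[
\Cr_K(L)=\{\,\xi:\ \xi+B(K)\text{ contains a path from }S(L-1)\text{ to }S(2L)\,\},\qquad \Cr(L)=\Cr_0(L).
\]
We write $0\leftrightarrow S(L)$ if $\xi$ contains a path from the origin to $S(L)$.

Let $\mu^*$ be the law of the class of the origin. For increasing events $E$ we have
\begin{equation}\label{eq:palm}
\mu_\alpha[E]\ge\alpha\,\mu^*[E].
\end{equation}
In \cite[Remark 7.1]{RV} it is proposed, as a first step towards $\alpha_c>0$, to show that annulus crossing probabilities under $\mu^*$ tend to zero. Our first result says that no further step would be needed.

\begin{theorem}\label{thm:dich}
Let $d=3$ and $R\ge1$. Exactly one of the following holds.
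\begin{enumerate}
\item[\rm(I)] There are $\alpha_0,c,C\in(0,\infty)$ such that $\alpha_0\le\alpha_c\le1-\alpha_0$ and
\[
\mu_{\alpha_0}[\Cr(L)]\le C\exp(-cL^{1/3})\qquad\text{for all }L\ge1.
\]
\item[\rm(II)] There is $c>0$ such that, for all large $L$,
\[
\mu^*[\Cr(L)]\ge c\qquad\text{and}\qquad \mu^*[0\leftrightarrow S(L)]\ge c/L.
\]
\end{enumerate}
\end{theorem}

Together with \eqref{eq:palm}, this gives at once:

\begin{corollary}
Let $d=3$ and $R\ge1$. Each of the following conditions is equivalent to {\rm(I)}, and so implies $0<\alpha_c<1$:
\begin{enumerate}
\item[\rm(i)] $\liminf_{L\to\infty}\mu^*[\Cr(L)]=0$;
\item[\rm(ii)] the $*$-connected component of the origin has finite mean size under $\mu^*$;
\item[\rm(iii)] it has finite mean size under $\mu_\alpha$ for some $\alpha>0$.
\end{enumerate}
\end{corollary}

The second result concerns the following statement about super-Brownian motion $(X_t)$ in $\R^3$. By scaling, it does not depend on the branching rate or the diffusion constant.
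\begin{quote}
\textbf{(TD)}\quad For every finite initial measure and every $t>0$, the closed support of $X_t$ is almost surely totally disconnected.
\end{quote}

\begin{theorem}\label{thm:sbm}
Let $d=3$ and $R\ge1$.
\begin{enumerate}
\item[\rm(a)] If {\rm(TD)} holds, then there are $\lambda,c,C\in(0,\infty)$ such that, for all $K\ge0$ and $L\ge1$,
\begin{equation}\label{eq:uniform}
\mu_{\lambda/(K+1)}[\Cr_K(L)]\le C\exp\Big(-c\Big(\frac L{K+1}\Big)^{1/3}\Big).
\end{equation}
In particular, alternative {\rm(I)} holds and $0<\alpha_c<1$.
\item[\rm(b)] If {\rm(TD)} fails, then for every $\lambda>0$,
\[
\lim_{m\to\infty}\ \liminf_{K\to\infty}\ \mu_{\lambda/(K+1)}\big[\Cr_K(m(K+1))\big]=1.
\]
\end{enumerate}
Thus {\rm(TD)} holds if and only if \eqref{eq:uniform} holds for some $R$, if and only if it holds for every $R$.
\end{theorem}

These theorems fall short of a solution of the three-dimensional problem. We prove neither (TD) nor $\alpha_c>0$ for $R=1$.

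\subsection{Context}

Percolation of the voter model was first considered in \cite{LS86,BLM87}. The simulations in \cite{LS86,ML06} indicate a non-trivial transition for $d=3$ and $R=1$. The published proofs of non-triviality in three dimensions use a large parameter to weaken the correlations: the range in \cite{RV,RV2}, or a stirring rate in \cite{ASSV}. Our results require no such parameter.

Whether (TD) holds is an old question of Dawson; see \cite[Section III.6]{P02} and \cite{PS}. Perkins \cite{P95} proved total disconnectedness for $d\ge4$. For $d=3$, Tribe \cite{Tr} showed that $X_t$-almost every point is its own connected component. Perkins and S\'enizergues \cite{PS} proved total disconnectedness for a hierarchical analogue in dimensions $d\ge3$.

The idea that the two problems are related is due to R\'ath and Valesin, who discuss it heuristically in \cite[Remark 7.1]{RV} on the basis of the invariance principles of \cite{CDP,BCL}. An invariance principle alone does not give the implication. It describes $\mu_\alpha$ at distances of order $1/\alpha$ as $\alpha\to0$, whereas $\alpha_c$ concerns arbitrarily large distances at fixed $\alpha$. The gap in Theorem~\ref{thm:dich} resembles the discontinuity of fractal percolation found by Chayes, Chayes and Durrett \cite{CCD}.

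\subsection{Ideas and structure of proof}

Section~\ref{s:prelim} collects facts about random walks and super-Brownian motion, and Section~\ref{s:voter} contains the voter model estimates that we need.

The main step is a finite-size criterion, proved in Section~\ref{s:crit}. It says that if no initial set of $ML^2$ voters is likely to produce a crossing of scale $L$ at time $\eta L^2$, then the model is subcritical at a density of order $1/L$. We use the tree embeddings of \cite{Sz,Ra}, as in \cite{RV}, so we must bound the probability that $2^N$ small annuli are all crossed. In \cite{RV} this is done by following one or two dual walkers from each annulus, and Section~7 of that paper explains why the resulting union bound is too expensive in low dimensions.

We work forwards in time instead. To each annulus we attach the conditional crossing probability for a voter model confined to a surrounding box. These processes have no common jumps, and they fail to be martingales only because $1$'s enter the boxes from outside. The inflow is bounded by a linear functional of the configuration. Since the boxes are sparse on all scales, this functional has an exponential moment bounded by a constant per box.

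In Section~\ref{s:one} we prove Theorem~\ref{thm:dich}. If the criterion fails, then a bounded number of families suffices for a crossing, and a second moment argument places them all in one class. In Section~\ref{s:sbm} we prove Theorem~\ref{thm:sbm}.

\section{Notation and preliminary facts}\label{s:prelim}

\subsection{Summary of notation}

From now on $d=3$ and $R$ is fixed. The constants $c,C\in(0,\infty)$ may depend on $R$ and may change from line to line. We write $|x|$ for the $\ell^\infty$-norm, $B(z,r)=z+B(r)$ and $S(z,r)=z+S(r)$. For $\xi\subset\Z^3$ we put $\langle\xi,\phi\rangle=\sum_{x\in\xi}\phi(x)$. For $Q\subset\R^3$, the closed $r$-neighbourhood of $Q$ in the $\ell^\infty$-norm is $Q^r$. A \emph{continuum} is a compact connected set.

\subsection{Random walk facts}

Let $q(x,\cdot)$ be the uniform distribution on $\{y:0<|y-x|_1\le R\}$, and let
\[
\Delta f(x)=\sum_yq(x,y)(f(y)-f(x)).
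\]
Let $(W_t)$ be the walk with generator $\Delta$, with transition kernel $p_t$ and semigroup $P_t$. We use the following standard bounds \cite{LL}, the second for a walk started at the origin:
\begin{equation}\label{eq:heat}
p_t(0,x)\le C(1+t)^{-3/2}\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^{-4},\qquad \E|W_t|^8\le C(1+t)^4.
\end{equation}
Also, $p_t(0,x)\ge ct^{-3/2}$ if $t\ge1$ and $|x|\le3\sqrt t$. For $\phi\ge0$, tiling space by cubes gives
\begin{equation}\label{eq:sup}
\|P_t\phi\|_\infty\le C(1+t)^{-3/2}\sup_z\sum_{x\in B(z,\sqrt{1+t})}\phi(x).
\end{equation}
We define
\[
[\phi]=\int_0^\infty\|P_t\phi\|_\infty\,dt.
\]
Since $P_t\phi\ge e^{-t}\phi$, we have $\|\phi\|_\infty\le[\phi]$.

\subsection{Super-Brownian facts}\label{ss:sbm}

We refer to \cite[Sections II.7 and III.1]{P02} for the following facts. The process $(X_t)$ is a continuous Markov process of finite measures. For $t>0$, $X_t$ is the sum of the points of a Poisson process with intensity $\int X_0(dx)\,\mathbb N_{x,t}$. Here $\mathbb N_{x,t}$ is a finite measure on non-zero compactly supported measures, and it is the translate by $x$ of $\mathbb N_{0,t}$. Moreover,
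\begin{equation}\label{eq:scaling}
\mathbb N_{0,t}(\mathrm{supp}\in\cdot)=t^{-1}\,\mathbb N_{0,1}(\sqrt t\ \mathrm{supp}\in\cdot),
\end{equation}
and the support meets any given non-empty open set with positive $\mathbb N_{0,1}$-measure.

A finite union of totally disconnected compact subsets of $\R^3$ is totally disconnected \cite[Chapter II]{HW}. Hence, if (TD) fails, the support contains a continuum with more than one point with positive $\mathbb N_{0,1}$-measure.

\section{Voter model: graphical construction and moment bounds}\label{s:voter}

For each ordered pair $(x,y)$, let $x$ copy $y$ at the times of an independent Poisson process of rate $q(x,y)$. Write $\xi^A_t$ for the process started from the set $A$, and $\mathcal L$ for its generator. The \emph{families} $\xi^x_t=\xi^{\{x\}}_t$ are disjoint and cover $\Z^3$, and $\xi^A_t=\bigcup_{x\in A}\xi^x_t$. If $y\in\xi^x_t$, we call $x$ the \emph{ancestor} of $y$. Ancestral lines, read backwards, are coalescing random walks, so $\P[y\in\xi^x_t]=p_t(x,y)$.

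For finite $A$, the process $|\xi^A_t|$ is a martingale with jumps $\pm1$ at rate at most $2|\xi^A_t|$. Thus
\begin{equation}\label{eq:second}
\E|\xi^A_t|=|A|,\qquad \E\big[|\xi^0_t|(|\xi^0_t|-1)\big]\le2t.
\end{equation}
We will use the covariance bound
\begin{equation}\label{eq:cov}
\mathrm{Cov}_{\mu_\alpha}(\xi(x),\xi(y))\le C\alpha\,(1+|x-y|)^{-1}
\end{equation}
(see \cite[Section 3]{RV}), and the survival estimate of Bramson and Griffeath \cite{BG},
\begin{equation}\label{eq:surv}
\varrho(t):=\P[\xi^0_t\ne\emptyset]\le C/(1+t);
\end{equation}
see \cite{BCL} for general kernels. We also need the invariance principle of Cox, Durrett and Perkins.

\begin{theorem}[{\cite[Theorem 1.2]{CDP}}]\label{thm:cdp}
Let $L_n\to\infty$, let $A_n\subset\Z^3$ be finite, and put
\[
X^n_t=L_n^{-2}\sum_{x\in\xi^{A_n}_{tL_n^2}}\delta_{x/L_n}.
\]
If $X^n_0$ converges weakly to a finite measure $X_0$, then $X^n$ converges in law, in the Skorokhod topology, to a super-Brownian motion started from $X_0$. Its parameters are positive and depend only on $R$.
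\end{theorem}

The four lemmas below use familiar arguments. We include the proofs because we need these particular forms. The first is a version of the negative correlation inequalities of Arratia \cite{Ar} and van den Berg and Kesten \cite{BK}.

\begin{lemma}\label{lem:neg}
For distinct sites $x_1,\dots,x_n$ and finite sets $F_1,\dots,F_n$,
\[
\P[\xi^{x_i}_t\cap F_i\ne\emptyset\text{ for all }i]\le\prod_i\P[\xi^{x_i}_t\cap F_i\ne\emptyset].
\]
\end{lemma}

\begin{proof}
Let $h_i(s,A)=\P[\xi^A_{t-s}\cap F_i\ne\emptyset]$, which is increasing in $A$. The processes $h_i(s,\xi^{x_i}_s)$ are bounded non-negative martingales of finite variation. An update moves at most one site from one family to another. So at most two of the martingales jump at a time, and if two do, they jump in opposite directions. Their product is therefore a supermartingale.
\end{proof}

The next estimate is in the spirit of the range bounds in \cite{BCL}.

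\begin{lemma}\label{lem:range}
For $t\ge0$ and $r>0$, we have $F(t,r):=\P[\xi^0_t\not\subset B(r)]\le C(1+t)^3r^{-8}$.
\end{lemma}

\begin{proof}
Let $f(t)=\sup_{r>0}r^8F(t,r)$. Since $F(t,r)\le\P[|W_t|>r]$, the function $f$ is bounded on $[0,2]$. For $t>2$, a union bound over the sites of $\xi^0_{t/2}$ gives
\[
F(t,r)\le\sum_xp_{t/2}(0,x)\,\P[\xi^x_{t/2}\not\subset B(r)]
\le\varrho(t/2)\,\P[|W_{t/2}|>r/10]+F(t/2,9r/10).
\]
By \eqref{eq:heat} and \eqref{eq:surv}, $f(t)\le Ct^3+(10/9)^8f(t/2)$. As $(10/9)^8<2^3$, iteration proves the lemma.
\end{proof}

The following lemma adapts the usual supersolution argument for exponential moments of superprocesses; compare \cite[Section III.3]{P02}.

\begin{lemma}\label{lem:exp}
If $\phi\ge0$ is summable and $[\phi]\le1/16$, then
$\int e^{\langle\xi,\phi\rangle}\,d\mu_\alpha\le\exp(4\alpha\|\phi\|_1)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\phi$ has finite support. For summable $w\ge0$, let $G_w(\xi)=\prod_{x\in\xi}(1+w(x))$. Using $w/(1+w)\ge w-w^2$ and the symmetry of $q$, we get
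\begin{align*}
\frac{\mathcal LG_w(\xi)}{G_w(\xi)}
&=\sum_{x,y}q(x,y)\Big[w(x)\xi(y)(1-\xi(x))-\frac{w(x)}{1+w(x)}\xi(x)(1-\xi(y))\Big]\\
&\le\langle\xi,\Delta w+w^2\rangle.
\end{align*}
Put
\[
a(t)=\Big(\frac12-4\int_0^t\|P_s\phi\|_\infty\,ds\Big)^{-1}\in[2,4],\qquad w_t=a(t)P_t\phi.
\]
Then $0\le w_t\le1$ and $\partial_tw_t=\Delta w_t+4\|w_t\|_\infty w_t$. Since $\Delta w_t\le\|w_t\|_\infty$,
\[
\frac{\partial_tw_t}{1+w_t}\ge\Delta w_t-\|w_t\|_\infty w_t+2\|w_t\|_\infty w_t\ge\Delta w_t+w_t^2.
\]
Hence $G_{w_{t-s}}(\xi_s)$, $0\le s\le t$, is a bounded supermartingale. Start from the Bernoulli product measure with density $\alpha$, and note that $e^\phi\le1+2\phi=1+w_0$. We obtain
\[
\E e^{\langle\xi_t,\phi\rangle}\le\prod_x(1+\alpha w_t(x))\le\exp(4\alpha\|\phi\|_1).
\]
Now let $t\to\infty$, so that the law of $\xi_t$ converges to $\mu_\alpha$.
\end{proof}

\begin{lemma}\label{lem:coal}
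For each $n\ge1$ there is $c_n>0$ such that, for $r\ge2$, any set of at most $n$ sites of $B(r)$ lies in one class with probability at least $c_nr^{1-n}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, and we may assume that there are exactly $n\ge2$ sites. Build the coalescing system from independent walks $W^1,\dots,W^n$, discarding the walk with the larger index at each meeting.

The expected time in $[r^2/2,r^2]$ during which $W^1_t=W^2_t\in B(r)$ is at least $c/r$. By transience, its conditional expectation given that such a meeting occurs is at most $C$. So such a meeting has probability at least $c/r$. Given that it occurs, the strong Markov property and \eqref{eq:heat} show that all $n$ walks are in $B(C_nr)$ at time $r^2$ with probability at least $1/2$, for a suitable $C_n$. At most $n-1$ particles then remain, and the induction hypothesis applies.
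\end{proof}

\section{A sufficient condition for percolation phase transition}\label{s:crit}

The goal of this section is the following criterion.

\begin{proposition}\label{prop:crit}
There are $\eps,\eta,\lambda_0\in(0,1)$ and $M,L_*<\infty$, depending only on $R$, with the following property. Let $L\ge L_*$ and $0\le K\le L/4$ be integers, and assume that
\begin{equation}\label{eq:crit}
\P\big[\xi^A_{\eta L^2}\in\Cr_K(L)\big]\le\eps\qquad\text{for all }A\subset B(3L)\text{ with }|A|\le ML^2.
\end{equation}
Then, for all $\alpha\le\lambda_0/L$ and $N\ge0$,
\begin{equation}\label{eq:decay}
\mu_\alpha[\Cr_K(6^NL)]\le2^{-2^N}.
\end{equation}
\end{proposition}

We note two consequences of \eqref{eq:decay}. First, if $K=0$, the Peierls argument of \cite[Section 4.1]{RV} shows that
\begin{equation}\label{eq:nontrivial}
\lambda_0/L\le\alpha_c\le1-\lambda_0/L.
\end{equation}
Second, for all $L'\ge1$,
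\begin{equation}\label{eq:allscales}
\mu_\alpha[\Cr_K(L')]\le C\exp\big(-c(L'/L)^{1/3}\big).
\end{equation}
To see this, assume $L'\ge8L$, and let $N$ be maximal with $8\cdot6^NL\le L'$. Then $\Cr_K(L')$ is contained in the union of a bounded number of translates of $\Cr_K(6^NL)$, and $2^N\ge c(L'/L)^{1/3}$.

\subsection{Renormalization scheme}

We restate \cite[Lemmas 4.3--4.5]{RV}, which come from \cite{Ra}, in terms of the sets of leaves of the embedded trees.

\begin{lemma}\label{lem:emb}
There is an absolute constant $\widehat C\ge1$ such that, for all $L\ge1$ and $N\ge0$, there is a collection $\mathcal Z$ of at most $\widehat C^{2^N}$ subsets of $\Z^3$, each of size $2^N$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If a path meets $S(6^NL-1)$ and $S(2\cdot6^NL)$, then there is $Z\in\mathcal Z$ such that it meets $S(z,L-1)$ and $S(z,2L)$ for every $z\in Z$.
\item[\rm(ii)] If $z\in Z\in\mathcal Z$ and $k\ge1$, then $|Z\cap B(z,4L+6^kL/2)|\le2^{k-1}$.
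\end{enumerate}
\end{lemma}

Assume $L\ge8R$ and fix $Z\in\mathcal Z$. Define
\[
D_z=B(z,3L),\qquad \partial_z=B(z,3L+R)\setminus D_z,\qquad
\phi=\sum_{z\in Z}\big(L^{-2}\mathbf 1_{D_z}+L^{-1}\mathbf 1_{\partial_z}\big).
\]
By (ii) with $k=1$, the boxes $D_z$, $z\in Z$, are disjoint.

\begin{lemma}\label{lem:kato}
There is $C_1$, depending only on $R$, such that $\|\phi\|_1\le C_1L2^N$ and $[\phi]\le C_1$.
\end{lemma}

\begin{proof}
The first bound is clear. The sum of $\phi$ over a ball of radius $r\in[1,L]$ is at most $Cr^2/L$. For $r\ge L$ it is at most $CL(r/L)^{1/2}$, by Lemma~\ref{lem:emb}(ii) and because $2<\sqrt6$. So \eqref{eq:sup} gives
\[
[\phi]\le\frac CL\int_1^{L^2}t^{-1/2}\,dt+CL^{1/2}\int_{L^2}^\infty t^{-5/4}\,dt\le C.\qedhere
\]
\end{proof}

\subsection{The voter model in a box}

For $A\subset D_0$, let $\widehat\xi^A_t$ be the voter model in which all sites outside $D_0$ are frozen in state $0$. It is again additive in $A$, and $\widehat\xi^A_t\subset\xi^A_t$. Put
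\[
u(t,A)=\P[\widehat\xi^A_t\in\Cr_K(L)].
\]
The next lemma shows that a site near the boundary has little influence on $u$.

\begin{lemma}\label{lem:boundary}
There is $C_2$, depending only on $R$, such that the following holds. Let $L\ge8R$, $K\le L/4$ and $\eta\in[L^{-2},1]$. If $t\le\eta L^2$, $A\subset D_0$, and $y\in D_0$ satisfies $|y|>3L-R$, then
\[
u(t,A\cup\{y\})-u(t,A\setminus\{y\})\le C_2\eta^3L^{-3}.
\]
\end{lemma}

\begin{proof}
The event $\Cr_K(L)$ depends only on the sites of $B(9L/4)$. By additivity, the difference is at most
\[
h(t,y):=\P[\widehat\xi^y_t\cap B(9L/4)\ne\emptyset].
\]
Start $W$ at $y$, and let $\tau$ be its exit time from $D_0$. Duality and the symmetry of the killed walk give $\P[x\in\widehat\xi^y_s]=\P_y[W_s=x,\,s<\tau]$. By a union bound,
\[
h(t+s,y)\le\E_y[h(t,W_s);\,s<\tau].
\]
This holds for every starting point, so $h(t-s,W_s)\mathbf 1_{\{s<\tau\}}$, $s\le t$, is a submartingale.

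Let $\sigma$ be the hitting time of $B(5L/2)$. The function $h(0,\cdot)$ vanishes outside this box, and $W_\sigma$ is at distance more than $L/8$ from $B(9L/4)$. Stopping at $\sigma\wedge t$ and using Lemma~\ref{lem:range}, we get
\[
h(t,y)\le\P_y[\sigma<\tau]\,\sup_{s\le t}F(s,L/8)\le C\eta^3L^{-2}\,\P_y[\sigma<\tau].
\]
By symmetry we may assume that the first coordinate of $y$ exceeds $3L-R$. Up to time $\tau$, the process $3L+R-W_s\cdot e_1$ is a non-negative martingale. It starts below $2R$, and it is at least $L/2$ at time $\sigma$. Hence $\P_y[\sigma<\tau]\le4R/L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:crit}}

Set
\[
b=\frac1{16C_1},\qquad \eps=\frac1{32\widehat C^2},\qquad M=\frac{\log(1/\eps)}b,\qquad \lambda_0=\frac12.
\]
Choose $\eta\in(0,1)$ with $C_2\eta^4\le b\eps$, and let $L_*=\max(8R,\eta^{-1/2})$. Assume \eqref{eq:crit}, and fix $Z\in\mathcal Z$ and $\alpha\le\lambda_0/L$. By Lemmas~\ref{lem:exp} and~\ref{lem:kato},
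\begin{equation}\label{eq:phi}
\int e^{b\langle\xi,\phi\rangle}\,d\mu_\alpha\le\exp\big(\tfrac14\alpha L2^N\big)\le2^{2^N}.
\end{equation}

Let $T=\eta L^2$, and let $(\xi_s)_{0\le s\le T}$ be the voter model started from $\mu_\alpha$. Let $E$ be the event that $\xi_T-z\in\Cr_K(L)$ for all $z\in Z$. Define
\[
U_z(s)=\eps+u\big(T-s,(\xi_s-z)\cap D_0\big).
\]
The dynamics inside $D_z$ differ from the frozen dynamics only when a site $y\in D_z$ copies a site $x\notin D_z$ in state $1$. The site $y$ then becomes $1$ instead of $0$. As $u$ solves the backward equation of the frozen model, Lemma~\ref{lem:boundary} shows that the drift of $U_z$ is at most
\[
C_2\eta^3L^{-3}\sum_{y\in D_z}\sum_{x\notin D_z}q(y,x)\xi_s(x)
\le C_2\eps^{-1}\eta^3L^{-3}\,|\xi_s\cap\partial_z|\ U_z(s).
\]
The boxes are disjoint, so no two of the processes $U_z$ jump simultaneously. Consequently,
\[
e^{-J_s}\prod_{z\in Z}U_z(s),\qquad\text{where}\quad
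J_s=C_2\eps^{-1}\eta^3L^{-3}\int_0^s\sum_{z\in Z}|\xi_r\cap\partial_z|\,dr,
\]
is a supermartingale. On $E$ we have $\prod_zU_z(T)\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\P[E]^2\le\E[\mathbf 1_Ee^{-J_T}]\,\E[e^{J_T}]\le\E\Big[\prod_{z\in Z}U_z(0)\Big]\,\E[e^{J_T}].
\end{equation}

We bound the two factors on the right. By \eqref{eq:crit}, $U_z(0)\le2\eps$ if $|\xi_0\cap D_z|\le ML^2$. Otherwise $U_z(0)\le2$. In both cases, our choice of $M$ gives
\[
U_z(0)\le2\eps\exp\big(bL^{-2}|\xi_0\cap D_z|\big).
\]
So the first factor is at most $(4\eps)^{2^N}$, by \eqref{eq:phi}. Our choice of $\eta$ gives
\[
J_T\le\frac1T\int_0^Tb\langle\xi_r,\phi\rangle\,dr.
\]
By Jensen's inequality, stationarity and \eqref{eq:phi}, the second factor is at most $2^{2^N}$.

Now \eqref{eq:cs} yields $\P[E]\le(8\eps)^{2^N/2}=(2\widehat C)^{-2^N}$. Since $\xi_T$ has law $\mu_\alpha$, Lemma~\ref{lem:emb}(i) and a union bound over $\mathcal Z$ prove \eqref{eq:decay}. \qed

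\section{A single coalescence class}\label{s:one}

In this section we prove Theorem~\ref{thm:dich}. The parameters of Proposition~\ref{prop:crit} remain fixed. The key result is the following.

\begin{proposition}\label{prop:one}
There is $c>0$ such that, if \eqref{eq:crit} fails for $K=0$ and some $L\ge L_*$, then
\[
\mu^*[\Cr(L)]\ge c\qquad\text{and}\qquad\mu^*[0\leftrightarrow S(\lfloor L/2\rfloor)]\ge c/L.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If \eqref{eq:crit} holds for $K=0$ and some $L\ge L_*$, then \eqref{eq:nontrivial} and \eqref{eq:allscales} give (I). Otherwise Proposition~\ref{prop:one} applies at every scale $L\ge L_*$ and gives (II). The two alternatives exclude each other by \eqref{eq:palm}.
\end{proof}

The rest of the section proves Proposition~\ref{prop:one}. Let $A$ be a set that violates \eqref{eq:crit}.

\subsection{Crossings by a bounded number of families}

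Let $\kappa\in(0,\eta/2)$ be a constant to be chosen, and put $s=(\eta-\kappa)L^2$. Let $(\zeta_x)_{x\in\Z^3}$ have the law of $(\xi^x_s)_{x\in\Z^3}$, and write $\zeta(J)=\bigcup_{x\in J}\zeta_x$. Let $x_0$ be the site with $0\in\zeta_{x_0}$, and let
\[
\mathcal X=\{x:\zeta_x\cap B(2L)\ne\emptyset\}.
\]
By \eqref{eq:surv}, Lemma~\ref{lem:range} and \eqref{eq:heat}, we have, with $C$ independent of $\kappa$,
\begin{equation}\label{eq:psi}
\P[x\in\mathcal X]+L\,\P[x_0=x]\le C\psi(x),\qquad\text{where }\psi(x)=L^{-2}(1+|x|/L)^{-4}.
\end{equation}

Given constants $k$ and $D$, call a set $J$ a \emph{witness} if
\[
1\le|J|\le k,\qquad J\subset\mathcal X,\qquad J\cup\{x_0\}\subset B(DL),\qquad\zeta(J)\in\Cr(L).
\]
This property depends only on $\zeta$.

\begin{claim}\label{cl:witness}
The constants $\kappa,k,D$ can be chosen, depending only on $R$, so that
\[
\sum_JL^{-|J|}\,\P[J\text{ is a witness}]\ge c.
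\]
\end{claim}

\begin{proof}
Construct $A'=\xi^A_{\kappa L^2}$ independently of $\zeta$. Then $\zeta(A')$ has the law of $\xi^A_{\eta L^2}$. Put $I=A'\cap\mathcal X$. Since $\Cr(L)$ depends only on $B(2L)$, we have $\P[\zeta(I)\in\Cr(L)]>\eps$.

Recall that $|A|\le ML^2$. By \eqref{eq:second} and \eqref{eq:psi},
\[
\P[|I|>k]\le C/k,\qquad\P[I\cup\{x_0\}\not\subset B(DL)]\le C/D.
\]
Using Lemma~\ref{lem:neg} as well, the probability that two sites of $I$ have the same ancestor in $A$ is at most
\[
|A|\cdot2\kappa L^2\cdot CL^{-4}\le C\kappa.
\]
Fix $k,D,\kappa$ so that these three probabilities sum to at most $\eps/2$. With probability at least $\eps/2$, the set $I$ is then a witness whose sites have distinct ancestors in $A$.

Coalescing walks can be coupled to agree with independent walks until their first meeting. So the probability that the sites of a fixed set $J$ have distinct ancestors, all in $A$, is at most
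\[
\prod_{x\in J}P_{\kappa L^2}\mathbf 1_A(x)\le(C/L)^{|J|}.
\]
This event is independent of $\zeta$. Summing over $J$ with $|J|\le k$ proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

Let $\Pi$ be a copy of the partition of $\Z^3$ into classes, independent of $\zeta$. By the Markov property of coalescing walks, the non-empty sets $\zeta(\mathcal C)$, $\mathcal C\in\Pi$, again have the law of the partition into classes. Give each $\mathcal C\in\Pi$ the state $1$ with probability $1/L$, independently, and let $\xi'$ be the resulting configuration. It has law $\mu_{1/L}$.

We have $\|\psi\|_1\le CL$ and $\|P_t\psi\|_\infty\le\min(L^{-2},CLt^{-3/2})$, so $[\psi]\le C$. Applying Lemma~\ref{lem:exp} to a small multiple of $\psi$ gives
\begin{equation}\label{eq:moments}
\E\langle\xi',\psi\rangle^j\le C(j),\qquad j\ge1.
\end{equation}

\emph{The crossing probability.} Let $\mathcal C_0\in\Pi$ be the class of $x_0$, so that $\zeta(\mathcal C_0)$ has law $\mu^*$. Let $Y$ be the number of witnesses contained in $\mathcal C_0$. By Lemma~\ref{lem:coal} and Claim~\ref{cl:witness}, $\E Y\ge c$.

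We have $Y\le(1+V)^k$, where $V=|\mathcal C_0\cap\mathcal X|$. The probability that a given finite set lies in one class of $\Pi$ is at most $L$ times the probability that it lies in $\xi'$. Lemma~\ref{lem:neg} and \eqref{eq:psi} therefore give
\begin{align*}
\E[(V-1)\cdots(V-j)]
&\le\sum_{\substack{x,x_1,\dots,x_j\\ \text{distinct}}}\P[x_0=x]\prod_{i=1}^j\P[x_i\in\mathcal X]\cdot L\,\P[x,x_1,\dots,x_j\in\xi']\\
&\le C^{j+1}\,\E\langle\xi',\psi\rangle^{j+1}.
\end{align*}
By \eqref{eq:moments}, every moment of $V$ is bounded uniformly in $L$. Hence $\E Y^2\le C$, and
\[
\mu^*[\Cr(L)]\ge\P[Y>0]\ge(\E Y)^2/\E Y^2\ge c.
\]

\emph{The one-arm probability.} Let $Y'$ be the number of witnesses contained in a single class of $\Pi$ with state $1$. Again Lemma~\ref{lem:coal} and Claim~\ref{cl:witness} give $\E Y'\ge c$. Also $Y'\le(1+|\xi'\cap\mathcal X|)^k$. By Lemma~\ref{lem:neg}, the $j$th factorial moment of $|\xi'\cap\mathcal X|$ is at most $C^j\E\langle\xi',\psi\rangle^j$. As before, it follows that $\P[Y'>0]\ge c$.

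If $Y'>0$, some class $\zeta(\mathcal C)$ with state $1$ contains a path in $B(2L)$ from $S(L-1)$ to $S(2L)$. This path has at least $L$ sites, and each of them is joined within its own class to a site at distance $\lfloor L/2\rfloor$. Counting such sites and using translation invariance, we obtain
\[
|B(2L)|\cdot L^{-1}\cdot\mu^*[0\leftrightarrow S(\lfloor L/2\rfloor)]\ge cL.
\]
This is the second bound. \qed

\section{Super-Brownian motion}\label{s:sbm}

\subsection{Proof of Theorem~\ref{thm:sbm}(a)}

Assume (TD). It is enough to find $\delta\in(0,\min(1/4,1/L_*))$ such that \eqref{eq:crit} holds whenever $L\ge1/\delta$ and $K\le\delta L$. Indeed, we may then apply \eqref{eq:allscales} with $L=\lceil(K+1)/\delta\rceil$ to get \eqref{eq:uniform}, and \eqref{eq:nontrivial} completes (I).

Suppose that there is no such $\delta$. Then there are $L_n\to\infty$, $K_n=o(L_n)$ and $A_n\subset B(3L_n)$ with $|A_n|\le ML_n^2$, such that
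\begin{equation}\label{eq:contra}
\P\big[\xi^{A_n}_{\eta L_n^2}\in\Cr_{K_n}(L_n)\big]>\eps.
\end{equation}
Define $X^n$ as in Theorem~\ref{thm:cdp}. Along a subsequence, $X^n_0$ converges. By Skorokhod's representation theorem, we may assume that almost surely $X^n_t\to X_t$ for all $t$, where $X$ is a super-Brownian motion.

Weak convergence does not rule out occupied sites far from the support of $X_\eta$. The next claim does.

\begin{claim}\label{cl:support}
For every closed cube $Q\subset\R^3$ and every $r>0$,
\[
\lim_{n\to\infty}\P[X^n_\eta(Q)>0,\ X_\eta(Q^{2r})=0]=0.
\]
\end{claim}

\begin{proof}
Let $G=\{X_\eta(Q^{2r})=0\}$. For $0<t<\min(\eta,r^2)$, the Markov property and the Poisson representation, with \eqref{eq:scaling}, give
\[
\P[G\mid X_v,\ v\le\eta-t]\le\exp\big(-cX_{\eta-t}(Q^r)/t\big).
\]
As $X$ is continuous, the left-hand side tends to $\mathbf 1_G$ in probability as $t\downarrow0$. So, given $\beta>0$, we can fix $t$ such that
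\[
\P[G,\ X_{\eta-t}(Q^r)\ge\beta t]\le\beta\qquad\text{and}\qquad t^3r^{-8}\le\beta.
\]
Since $Q^r$ is closed, $\limsup_nX^n_{\eta-t}(Q^r)\le X_{\eta-t}(Q^r)$. The upper limit of the probability in the claim is therefore at most
\[
\beta+\limsup_n\P[X^n_\eta(Q)>0,\ X^n_{\eta-t}(Q^r)\le\beta t].
\]
Apply the Markov property of the voter model at time $(\eta-t)L_n^2$, and treat the sites inside and outside $L_nQ^r$ separately. The last probability is at most
\[
\beta tL_n^2\,\varrho(tL_n^2)+ML_n^2\,F(tL_n^2,rL_n).
\]
By \eqref{eq:surv} and Lemma~\ref{lem:range}, this is at most $C\beta$ for large $n$. As $\beta$ was arbitrary, the claim follows.
\end{proof}

Let $\Sigma$ be the support of $X_\eta$. Fix $r>0$, and cover $[-3,3]^3$ by finitely many cubes of side $r$. By Claim~\ref{cl:support}, with probability tending to one, every atom of $X^n_\eta$ in $[-3,3]^3$ lies in $\Sigma^{3r}$.

On the event in \eqref{eq:contra}, take a crossing path inside $B(2L_n)$, interpolate it linearly and rescale it by $L_n^{-1}$. This gives a continuum of diameter at least one, within distance $o(1)$ of those atoms. Hence, with probability at least $\eps$, the set $\Sigma^{4r}\cap[-2,2]^3$ contains a continuum of diameter at least one.

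These events decrease as $r\downarrow0$, and the continua in $[-2,2]^3$ form a compact set for the Hausdorff metric. So $\Sigma$ itself contains a continuum of diameter at least one with probability at least $\eps$. This contradicts (TD). \qed

\subsection{Proof of Theorem~\ref{thm:sbm}(b)}

Assume that (TD) fails. By Section~\ref{ss:sbm}, scaling and translation, there are $t>0$ and $v\in\R^3$ such that the following event has $\mathbb N_{v,t}$-measure $\theta>0$: the support contains a continuum that meets both $[-\frac14,\frac14]^3$ and the complement of $[-3,3]^3$.

Let $Q=v+[-\frac14,\frac14]^3$, and let $a\ge1$ be an integer. Suppose that $X_0$ has mass $a$ and is carried by $Q$. Then, with probability at least $1-e^{-a\theta}$, the support of $X_t$ contains a continuum $\Gamma$ that meets both $[-\frac12,\frac12]^3$ and the complement of $[-\frac52,\frac52]^3$.

Fix an integer $m\ge1$ and put $L=m(K+1)$. We claim that
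\begin{equation}\label{eq:lower}
\liminf_{K\to\infty}\ \min_{A\subset LQ,\ |A|=aL^2}\P[\xi^A_{tL^2}\in\Cr_K(L)]\ge1-e^{-a\theta}.
\end{equation}
Take any sequence of such sets with $K\to\infty$. As above, along a subsequence we may assume that $X^n_t\to X_t$ almost surely, where $X_0$ has mass $a$ and is carried by $Q$. The support of $X_t$ is compact, so eventually each of its points lies within distance $1/(2m)$ of an atom of $X^n_t$. All lattice sites within distance one of $L\Gamma$ then belong to $\xi^A_{tL^2}+B(K)$, provided $K$ is large. These sites contain a path from $S(L-1)$ to $S(2L)$, which proves \eqref{eq:lower}.

Finally, let $\xi_0$ have law $\mu_\alpha$, where $\alpha=\lambda/(K+1)=\lambda m/L$. As $K\to\infty$, the variable $|\xi_0\cap LQ|$ has mean $(1+o(1))\lambda mL^2/8$. By \eqref{eq:cov}, its variance is at most $C\lambda mL^4$. If $\lambda m\ge32a$, Chebyshev's inequality shows that it is at least $aL^2$ with probability at least $1-C/(\lambda m)$. By stationarity, monotonicity and \eqref{eq:lower},
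\[
\liminf_{K\to\infty}\mu_\alpha[\Cr_K(L)]\ge1-\frac C{\lambda m}-e^{-a\theta}.
\]
Let $m\to\infty$, and then $a\to\infty$. \qed

\section{Concluding remarks}

\begin{remark}
For $K=0$, the proofs of Propositions~\ref{prop:crit} and~\ref{prop:one} work unchanged for nearest-neighbour paths. So Theorem~\ref{thm:dich} also holds for that notion of connection, with the bound $\alpha_c\le1-\alpha_0$ omitted. In particular, $\alpha_c>0$ if the nearest-neighbour component of the origin in its own class has finite mean size.
\end{remark}

\begin{remark}
The projection of three-dimensional super-Brownian motion onto a coordinate plane is planar super-Brownian motion, and a non-trivial continuum has a non-trivial projection onto some coordinate plane. Suppose that the phase transition on $\Z^3$ were trivial for even one value of $R$. Theorem~\ref{thm:sbm} would then show that the super-Brownian support contains non-trivial continua with positive probability in both of the unresolved dimensions, $d=2$ and $d=3$.
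\end{remark}

\begin{remark}
Two converses are not proved here. Alternative (II) gives infinite mean cluster size at every positive density, but we have not deduced from it that an infinite cluster exists. Also, Theorem~\ref{thm:sbm}(b) lets $K\to\infty$ first, so it does not show that the failure of (TD) forces alternative (II) for a fixed lattice model. Sites can be adjacent in the scaling limit without being connected on the lattice.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ar} R. Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$. \emph{Ann. Probab.} 9 (1981).

\bibitem{ASSV} J. Astoquillca, F. Severo, R. Szab\'o and D. Valesin. Percolation on the stationary distributions of the voter model with stirring. arXiv:2412.09532.

\bibitem{BK} J. van den Berg and H. Kesten. Randomly coalescing random walk in dimension $\ge3$. In \emph{In and Out of Equilibrium}, Birkh\"auser, 2002.

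\bibitem{BCL} M. Bramson, J. T. Cox and J.-F. Le Gall. Super-Brownian limits of voter model clusters. \emph{Ann. Probab.} 29 (2001).

\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980).

\bibitem{BLM87} J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48 (1987).

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988).

\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28 (2000).

\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

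\bibitem{LS86} J. L. Lebowitz and H. Saleur.ercolation in strongly correlated systems. \emph{Physica A} 138 (1986).

\bibitem{lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{ML06} V. I. Marinov and J. L. Lebowitz. Percolation in the harmonic crystal and voter model in three dimensions. \emph{Phys. Rev. E} 74 (2006).

\bibitem{P95} E. A. Perkins. Measure-valued branching diffusions and interactions. In \emph{Proceedings of the ICM, Z\"urich 1994}, Birkh\"auser, 1995.

\bibitem{P02} E. A. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lecture Notes in Math.} 1781, Springer, 2002.

\bibitem{PS} E. A. Perkins and D. S\'enizergues. Total disconnectedness and percolation for the supports of super-tree random measures. Preprint.

\bibitem{Ra} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015).

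\bibitem{RV} B. R\'ath and D. Valesin. Percolation on the stationary distributions of the voter model. \emph{Ann. Probab.} 45 (2017). arXiv:1502.01306.

\bibitem{RV2} B. R\'ath and D. Valesin. On the threshold of spread-out voter model percolation. arXiv:1705.06244.

\bibitem{Sz} A.-S. Sznitman. Decoupling inequalities and interlacement percolation on $G\times\Z$. \emph{Invent. Math.} 187 (2012).

\bibitem{Tr} R. Tribe. The connected components of the closed support of super Brownian motion. \emph{Probab. Theory Related Fields} 89 (1991).

\end{thebibliography}
\end{document}
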